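\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Kref}{K_{\mathrm{ref}}}
\newcommand{\ot}{\otimes}
\newcommand{\act}{\triangleright}
\newcommand{\md}{\text{-}\mathrm{mod}}

\title[Factorizability of reflective algebras]{An elementary proof of the structure and factorizability theorem for reflective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sugitani proved that the reflective algebra $R_H(A)$ over a factorizable Hopf algebra $H$ is isomorphic to $H\ot A$, classified its universal $K$-matrices, and showed that a reflective algebra is factorizable if and only if $H$ is factorizable and $A$ is simple. We give a short proof of all three statements. It starts from the observation that the isomorphism is the coaction of $R_H(A)$ followed by an augmentation $R_H(A)\to A$. Beyond the construction of $R_H(A)$, we use only antipode identities and elementary module theory.
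\end{abstract}

\maketitle

\section{The theorem}

We work over an algebraically closed field $\kk$. All algebras and modules are finite-dimensional. Let $(H,R)$ be a quasitriangular Hopf algebra, and put
\[
M=R_{21}R,\qquad Q\colon H^*\to H,\quad Q(\xi)=(\xi\ot\id)(M).
\]
One calls $H$ \emph{factorizable} if $Q$ is bijective. Let $A\neq0$ be a left $H$-comodule algebra, with center $Z(A)$. Laugwitz, Walton and Yakimov \cite{LWY} constructed the \emph{reflective algebra} $R_H(A)$, a comodule algebra on the space $A\ot H^*$ with a universal $K$-matrix $\Kref$. The definitions are recalled in Section~\ref{sec:def}.

For any algebra $D$, we regard the tensor product algebra $H\ot D$ as a comodule algebra via $\Delta\ot\id$. In particular, the coaction of $A$ plays no role in $H\ot A$.

\begin{theorem}[Sugitani \cite{Sug}]\leavevmode
\begin{enumerate}
\item[(a)] The map
\[
\Psi\colon R_H(A)\to H\ot A,\qquad \Psi(a\xi)=a_{(-1)}Q(\xi)\ot a_{(0)},
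\]
is a map of comodule algebras, and $(\id\ot\Psi)(\Kref)=M\ot1$. It is an isomorphism if and only if $H$ is factorizable.
\item[(b)] The following are equivalent:
\begin{enumerate}
\item[(i)] $(R_H(A),\Kref)$ is factorizable;
\item[(ii)] $R_H(A)$ is exact and $H$-indecomposable;
\item[(iii)] $R_H(A)$ is $H$-simple;
\item[(iv)] $H$ is factorizable and $A$ is simple as an algebra.
\end{enumerate}
\item[(c)] If $H$ is factorizable, then
\[
\alpha\longmapsto K_\alpha=(\id\ot\tilde\alpha)(M),\qquad \tilde\alpha(h)=h_{(1)}\ot\alpha(h_{(2)}),
\]
is a bijection from the set of algebra maps $H\to Z(A)$ to the set of universal $K$-matrices on $H\ot A\cong R_H(A)$.
\end{enumerate}
\end{theorem}

This collects Theorems 6.1, 6.3 and 6.7 and Proposition 6.6 of \cite{Sug}, where the factors $H$ and $A$ are written in the other order.

\subsection*{Previous work}
Walton and Yadav \cite[Proposition 6.24]{WY} proved (iii)$\Rightarrow$(i). They use the exactness of $H$-simple comodule algebras, which comes from Skryabin's projectivity theorem \cite{Skr,AM}, and a dimension formula \cite[Lemma 6.17]{WY}.

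The only proof of the whole theorem known to us is Sugitani's. It shows that the image of $Q$ is a normal coideal subalgebra and forms the corresponding quotient Hopf algebra $T$. Takeuchi's equivalence \cite{Tak} and Skryabin's freeness theorem \cite{Skr} then identify a quotient of $R_H(A)$ with the cotensor product $H\,\square_T A$ and determine its costable ideals. This gives (a) and (iii)$\Leftrightarrow$(iv). Part (b) is completed by the result of Walton and Yadav and the structure theorem for exact algebras in finite tensor categories \cite[Theorem 7.1]{CSZ}. Part (c) is deduced from the universal property of $R_H(\kk)$ \cite[Theorem 6.15]{LWY} and a structure theorem based on Hopf modules.

\subsection*{What is new}
Our contribution is a proof that invokes none of the results just listed. It needs no coideal subalgebras, quotient Hopf algebras, cotensor products or Hopf modules. There are three simplifications.
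\begin{enumerate}
\item We factor $\Psi$ as the coaction followed by the augmentation $a\xi\mapsto\xi(1)a$. It is then automatically a map of comodule algebras, and no property of $Q$ has to be established first.
\item Both conditions in (iv) come from the injectivity of one map, $R_H(A)\to H\ot(A/\mathfrak m)$, where $\mathfrak m$ is a maximal ideal of $A$.
\item Exactness and indecomposability both come from one explicit module isomorphism.
\end{enumerate}

Some ingredients are known, and we prove them in full where they occur. Composing a coaction with a character is a familiar device for reflection equation algebras; compare \cite{KS}. The Lemma in Section~\ref{sec:b} is the comodule algebra form of a known fact \cite[Appendix B]{EO}, \cite[Proposition 7.4]{CSZ}. Evaluation at $1$ in Section~\ref{sec:b} and the automorphism $\Gamma$ in Section~\ref{sec:c} come from \cite[Section 5]{Sug}. The proof of (c) follows the outline given there, with a direct calculation in place of the universal property (for which see also \cite{DKM}). We do not reprove the auxiliary theorems of \cite{Sug} on cotensor products and on general quasitriangular comodule algebras, which are of independent interest.

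\section{Definitions}\label{sec:def}

We use Sweedler notation and write coactions as $\delta(b)=b_{(-1)}\ot b_{(0)}$. Put $R=\sum_i s_i\ot t_i$, and let $(h_d)$, $(\xi_d)$ be dual bases of $H$ and $H^*$. The standard identity $R^{-1}=(S\ot\id)(R)$ gives $\sum_{i,j}s_jS(s_i)\ot t_jt_i=1\ot1$. Applying $S^{-1}$ to the first leg and flipping, we get
\begin{equation}\label{eq:R}
\sum_{i,j}t_jt_i\ot s_iS^{-1}(s_j)=1\ot1 .
\end{equation}

\subsection*{Comodule algebras}
Let $B\ne0$ be a left $H$-comodule algebra. An ideal $I$ is \emph{costable} if $\delta(I)\subseteq H\ot I$, and $B$ is \emph{$H$-simple} if $0$ and $B$ are its only costable ideals.

For an $H$-module $X$ and a $B$-module $N$, let $X\act N$ be $X\ot N$ with $B$ acting through $\delta$. One calls $B$ \emph{exact} if $X\act N$ is projective whenever $X$ is; by additivity it suffices to take $X=H$. One calls $B$ \emph{$H$-indecomposable} if $B\md$ is not the direct sum of two nonzero subcategories stable under all the functors $X\act-$.

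A \emph{universal $K$-matrix} on $B$ is an invertible $K=\sum_iK_i\ot K^i\in H\ot B$ such that
\begin{align}
(\Delta\ot\id)(K)\,R_{21}&=K_{23}R_{21}K_{13},\tag{K1}\\
(\id\ot\delta)(K)&=R_{21}K_{13}R_{12},\tag{K2}\\
K\delta(b)&=\delta(b)K\qquad(b\in B).\tag{K3}
\end{align}
Following \cite{WY}, put
\begin{gather*}
E(H,B)=\{\varphi\in\Hom_\kk(H,B): \varphi(b_{(-1)}h)b_{(0)}=b\varphi(h)\text{ for all }b\in B,\ h\in H\},\\
\theta\colon H^*\to E(H,B),\qquad \theta(\xi)(h)=\sum_i\xi\bigl(S(h_{(1)})K_ih_{(2)}\bigr)K^i .
\end{gather*}
The map $\theta$ lands in $E(H,B)$ because $\sum_iS(b_{(-2)})K_ib_{(-1)}\ot K^ib_{(0)}=\sum_iK_i\ot bK^i$ by (K3). The pair $(B,K)$ is \emph{factorizable} if $B$ is exact and $H$-indecomposable and $\theta$ is bijective.

\subsection*{The reflective algebra}
Let
\[
\widehat\Delta(h)=\sum_{i,j}t_jh_{(1)}t_i\ot h_{(2)}s_iS^{-1}(s_j).
\]
Give $H^*$ the following product, with unit $\varepsilon$, and the following right $H$-action:
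\[
(\xi\zeta)(h)=(\zeta\ot\xi)(\widehat\Delta(h)),\qquad
(\xi\leftharpoonup g)(h)=\xi\bigl(g_{(2)}hS^{-1}(g_{(1)})\bigr).
\]
Then $R_H(A)$ is the space $A\ot H^*$, with $a\ot\xi$ written $a\xi$, and with
\begin{gather}
(a\xi)(b\zeta)=ab_{(0)}\,(\xi\leftharpoonup b_{(-1)})\zeta,\label{eq:prod}\\
\delta(a\xi)=\sum_{i,j,d}\xi(t_jh_ds_i)\;a_{(-1)}s_jt_i\ot a_{(0)}\xi_d,
\qquad \Kref=\sum_dh_d\ot\xi_d.\label{eq:coact}
\end{gather}
By \cite[Definition 5.27 and Corollary 6.9]{LWY}, these formulas define a comodule algebra with a universal $K$-matrix. This fact is needed to state the theorem, and it is the only result on reflective algebras that we quote.

\section{The isomorphism: proof of (a)}

Let $B$ be a comodule algebra and $f\colon B\to D$ an algebra map. Then
\[
\tilde f=(\id\ot f)\,\delta\colon B\to H\ot D
\]
is a map of comodule algebras: it is a composite of algebra maps, and it is colinear by coassociativity. We apply this to
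\[
p\colon R_H(A)\to A,\qquad p(a\xi)=\xi(1)a .
\]
By \eqref{eq:R} we have $\widehat\Delta(1)=1\ot1$, so $(\xi\zeta)(1)=\xi(1)\zeta(1)$. Also $(\xi\leftharpoonup g)(1)=\varepsilon(g)\xi(1)$. Hence $p$ is an algebra map by \eqref{eq:prod}. Since $\sum_d\xi_d(1)h_d=1$, formula \eqref{eq:coact} gives
\[
\tilde p(a\xi)=\sum_{i,j}\xi(t_js_i)\,a_{(-1)}s_jt_i\ot a_{(0)}=\Psi(a\xi).
\]
So $\Psi$ is a map of comodule algebras, and $(\id\ot\Psi)(\Kref)=\sum_dh_d\ot Q(\xi_d)\ot1=M\ot1$.

As a linear map, $\Psi$ is $\id_A\ot Q$ followed by $a\ot h\mapsto a_{(-1)}h\ot a_{(0)}$. The second map has inverse $h\ot a\mapsto a_{(0)}\ot S^{-1}(a_{(-1)})h$. As $A\neq0$, it follows that $\Psi$ is bijective if and only if $Q$ is. \qed

\section{The factorizability criterion: proof of (b)}\label{sec:b}

The implication (i)$\Rightarrow$(ii) holds by definition. The next lemma gives (ii)$\Rightarrow$(iii).

\begin{lemma}
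An exact, $H$-indecomposable comodule algebra $B$ is $H$-simple.
\end{lemma}

\begin{proof}
Let $I$ be a costable ideal. The ideal $I^\perp=\{x\in B: Ix=0\}$ is also costable, because for $y\in I$ and $x\in I^\perp$ we have
\[
x_{(-1)}\ot yx_{(0)}=(S(y_{(-1)})\ot1)\,\delta(y_{(0)}x)=0 .
\]
The induced coaction $B/I\to H\act(B/I)$ is $B$-linear and has the $B$-linear left inverse $\varepsilon\ot\id$. By exactness, $B/I$ is therefore a projective $B$-module, so $B=I\oplus L$ for a left ideal $L$. Since $IL\subseteq I\cap L=0$, we obtain
\[
B=I+I^\perp\qquad\text{for every costable ideal }I.
\]
Apply this to $J=I\cap I^\perp$. As $J\subseteq J^\perp$, we get $J^\perp=B$, that is, $J=0$. Thus $B=I\oplus I^\perp$, and $B\md$ is the direct sum of the stable subcategories $(B/I)\md$ and $(B/I^\perp)\md$. One of them is zero, so $I=B$ or $I=0$.
\end{proof}

\subsection*{(iii)$\Rightarrow$(iv)}
Choose a maximal ideal $\mathfrak m$ of $A$. The kernel of the comodule algebra map
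\[
R_H(A)\xrightarrow{\ \Psi\ }H\ot A\longrightarrow H\ot(A/\mathfrak m)
\]
is a proper costable ideal, hence zero. Since $\dim R_H(A)=\dim H\cdot\dim A$, this forces $\mathfrak m=0$ and makes $\Psi$ bijective. So $A$ is simple, and $H$ is factorizable by (a).

\subsection*{(iv)$\Rightarrow$(i)}
By (a) we may replace $(R_H(A),\Kref)$ by $(C,M\ot1)$, where $C=H\ot A$. We identify $H$ and $A$ with the commuting subalgebras $H\ot1$ and $1\ot A$ of $C$.

\emph{Exactness and indecomposability.} Let $V$ be the unique simple $A$-module. It is projective, so $P=C\ot_AV$ is a projective $C$-module. For any $C$-module $N$, the map
\[
C\ot_AN=H\ot N\longrightarrow H\act N,\qquad h\ot n\longmapsto h_{(1)}\ot h_{(2)}n,
\]
is $C$-linear, with inverse $h\ot n\mapsto h_{(1)}\ot S(h_{(2)})n$. As an $A$-module, $N$ is a direct sum of copies of $V$. Hence $H\act N$ is a direct sum of copies of $P$, and $C$ is exact. It also follows that $\Hom_C(H\act N,H\act N')\ne0$ for all nonzero $N$ and $N'$. So $N$ and $N'$ cannot lie in complementary stable subcategories, and $C$ is $H$-indecomposable.

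\emph{Bijectivity of $\theta$.} Let $\varphi\in E(H,C)$, and put $h=1$ in the defining relation. Taking $b\in A$ shows that $\varphi(1)$ commutes with $A$. Since $Z(A)=\kk$, this means that $\varphi(1)\in H$. Taking $b=g\in H$ gives $\varphi(g_{(1)})g_{(2)}=g\varphi(1)$, whence
\[
\varphi(g)=\varphi(g_{(1)})g_{(2)}S(g_{(3)})=g_{(1)}\varphi(1)S(g_{(2)}).
\]
Thus $\ev\colon E(H,C)\to H$, $\varphi\mapsto\varphi(1)$, is injective. The composite $\ev\circ\theta=Q$ is bijective, so $\theta$ is bijective. \qed

\section{The $K$-matrices: proof of (c)}\label{sec:c}

Let $H$ be factorizable and $C=H\ot A$. By (a), $M\ot1$ is a universal $K$-matrix on $C$. The case $A=\kk$ shows that $M$ is one on $H$.

For an algebra map $\alpha\colon H\to Z(A)$, put $\Gamma(h\ot a)=h_{(1)}\ot\alpha(h_{(2)})a$. This is a comodule algebra automorphism of $C$, with inverse $h\ot a\mapsto h_{(1)}\ot\alpha(S(h_{(2)}))a$. So $K_\alpha=(\id\ot\Gamma)(M\ot1)$ is a universal $K$-matrix.

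The elements $q_d=Q(\xi_d)$ form a basis of $H$, and $M=\sum_dh_d\ot q_d$. Hence every $K\in H\ot C$ equals $(\id\ot\kappa)(M)$ for a unique linear map $\kappa\colon H\to C$. In particular, $K_\alpha$ determines $\tilde\alpha$, and hence $\alpha=(\varepsilon\ot\id)\tilde\alpha$. It remains to show that if $K$ is a universal $K$-matrix, then $\kappa=\tilde\alpha$ for an algebra map $\alpha\colon H\to Z(A)$. We use the three axioms in turn.

Apply the map $x\ot y\mapsto\sum_jt_jx\ot yS^{-1}(s_j)$ to the first two legs of (K1). This map sends $\Delta(h)R_{21}$ to $\widehat\Delta(h)$, and by \eqref{eq:R} it sends $(1\ot y)R_{21}(x\ot1)$ to $x\ot y$. So $(\widehat\Delta\ot\id)(K)=K_{23}K_{13}$, and likewise for $M$. Therefore
\[
\sum_{d,e}h_e\ot h_d\ot\kappa(q_d)\kappa(q_e)=(\widehat\Delta\ot\kappa)(M)=\sum_{d,e}h_e\ot h_d\ot\kappa(q_dq_e),
\]
and $\kappa$ is multiplicative. Then $K(1\ot\kappa(1))=K$, so $\kappa(1)=1$ because $K$ is invertible. Thus $\alpha=(\varepsilon\ot\id)\kappa\colon H\to A$ is an algebra map.

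Next, (K2) for $K$ and for $M$ gives
\[
\sum_dh_d\ot(\Delta\ot\id)\kappa(q_d)=R_{21}K_{13}R_{12}=\sum_dh_d\ot(\id\ot\kappa)\Delta(q_d).
\]
So $(\Delta\ot\id)\kappa=(\id\ot\kappa)\Delta$. Applying $\id\ot\varepsilon\ot\id$ yields $\kappa=\tilde\alpha$.

Finally, (K3) with $b=1\ot a$ says that $\kappa(H)$ commutes with $1\ot a$. Applying $\varepsilon\ot\id$ yields $\alpha(H)\subseteq Z(A)$. \qed

\section{Complements}

The proof of the theorem is complete. We add two related statements from \cite{Sug}, in which $H$ is factorizable and $C=H\ot A\cong R_H(A)$, and a remark on the ground field.

\medskip
\noindent(1) \emph{The map $\theta$ is bijective if and only if $Z(A)=\kk$.} The proof of bijectivity in Section~\ref{sec:b} used no other property of $A$. Conversely, for $z\in Z(A)$ the map $h\mapsto\varepsilon(h)(1\ot z)$ lies in $E(H,C)$. If it equals $\theta(\xi)$, then $1\ot z=Q(\xi)\ot1$, so $z\in\kk$.

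\medskip
\noindent(2) \emph{The costable ideals of $C$ are the $H\ot\mathfrak a$, where $\mathfrak a$ is an ideal of $A$.} These are clearly costable ideals. Conversely, let $I$ be a costable ideal. Put $e=\varepsilon\ot\id\colon C\to A$ and $\mathfrak a=e(I)$. The identities $x=x_{(-1)}\ot e(x_{(0)})$ and $1\ot e(x)=(S(x_{(-1)})\ot1)x_{(0)}$, for $x\in I$, give $I\subseteq H\ot\mathfrak a$ and $H\ot\mathfrak a\subseteq I$.

\medskip
\noindent(3) \emph{Arbitrary fields.} Formulas \eqref{eq:prod} and \eqref{eq:coact} define a comodule algebra with a universal $K$-matrix over any field, since the axioms can be checked after extending scalars. We used algebraic closedness only to know that a simple algebra has center $\kk$. So (a), (c) and the equivalence of (ii), (iii) and (iv) hold over every field. By (1), the pair $(R_H(A),\Kref)$ is then factorizable if and only if $H$ is factorizable and $A$ is central simple.

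\begin{thebibliography}{LWY}

\bibitem[AM]{AM}
N.~Andruskiewitsch and J.~M.~Mombelli, \emph{On module categories over finite-dimensional Hopf algebras}, J. Algebra 314 (2007), 383--418.

\bibitem[CSZ]{CSZ}
K.~Coulembier, M.~Stroi\'nski and T.~Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629 (2025).

\bibitem[DKM]{DKM}
J.~Donin, P.~P.~Kulish and A.~I.~Mudrov, \emph{On a universal solution to the reflection equation}, Lett. Math. Phys. 63 (2003), 179--194.

\bibitem[EO]{EO}
P.~Etingof and V.~Ostrik, \emph{On the Frobenius functor for symmetric tensor categories in positive characteristic}, J. Reine Angew. Math. 773 (2021), 165--198.

\bibitem[KS]{KS}
S.~Kolb and J.~V.~Stokman, \emph{Reflection equation algebras, coideal subalgebras, and their centres}, Selecta Math. (N.S.) 15 (2009), 621--664.

\bibitem[LWY]{LWY}
R.~Laugwitz, C.~Walton and M.~Yakimov, \emph{Reflective centers of module categories and quantum $K$-matrices}, Forum Math. Sigma 13 (2025), e95.

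\bibitem[Skr]{Skr}
S.~Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. 359 (2007), 2597--2623.

\bibitem[Sug]{Sug}
R.~Sugitani, \emph{Reflective algebras over factorizable Hopf algebras}, arXiv:2611.04326 (2026).

\bibitem[Tak]{Tak}
M.~Takeuchi, \emph{Relative Hopf modules---equivalences and freeness criteria}, J. Algebra 60 (1979), 452--471.

\bibitem[WY]{WY}
C.~Walton and H.~Yadav, \emph{Nondegenerate module categories}, Math. Z. 310 (2025), article 37.

\end{thebibliography}

\end{document}
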